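# Sharp particle approximation of transport distances with nonlinear mobility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Marino, Portinale and Radici proved that the follow-the-leader metrics on $N+1$ ordered particles $\Gamma$-converge to the transport distance with concave mobility $m$, provided $m(\rho)/\rho$ is bounded. We replace this by a uniform error estimate, valid for every concave mobility and allowing vacuum and saturation. For exponents $p>3/2$, including $p=2$, the error is $O(N^{-1/p})$, and this order is optimal. We also prove that the particle JKO schemes converge in the quadratic Wasserstein distance. Finally, we show that the continuum JKO scheme for a linear potential converges to the entropy solution of $\partial_t\rho+\partial_xm(\rho)=0$, with error $O(\tau\log(1/\tau))$.

## 1. Introduction

### 1.1 Setting

Fix $1<p<\infty$ and $M\in(0,\infty]$, and put $a=1/M$. A *mobility* is a continuous concave function $m\ge0$ on $[0,M]$ (on $[0,\infty)$ if $M=\infty$) with $m(0)=0$ and $m\not\equiv0$. Put $\theta(\rho)=m(\rho)/\rho$.

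Let $\mathcal P$ be the set of absolutely continuous probability measures on $\mathbb R$ with density at most $M$ and finite $p$-th moment. The distance introduced in [DNS, LM] is
$$W(\mu,\nu)^p=\inf\int_0^1\!\!\int_{\mathbb R}\frac{|j|^p}{m(\rho)^{p-1}}\,dx\,dt .$$
The infimum is over narrowly continuous curves of probability densities $\rho\le M$ from $\mu$ to $\nu$ with $\partial_t\rho+\partial_xj=0$. We use the conventions $0/0=0$ and $c/0=\infty$ for $c>0$.

Let $h=1/N$ and $K_N=\{x_0<\dots<x_N:\ x_{i+1}-x_i\ge ah\}$. The particle distance of [DPR] is
$$d_N(x,y)^p=\inf\int_0^1\frac1{N+1}\sum_{i=0}^N\frac{|\dot x_i(t)|^p}{\theta_i(x(t))^{p-1}}\,dt,\qquad \theta_i(x)=\theta\Big(\frac h{x_{i+1}-x_i}\Big)\quad(i<N),$$
with infimum over absolutely continuous curves in $K_N$ from $x$ to $y$. The leader's weight $\theta_N$ is any continuous function with values in an interval $[\vartheta_-,\vartheta_+]\subset(0,\infty)$ independent of $N$. This includes all the choices allowed in [DPR].

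We write $\mathsf W_p$ for the classical Wasserstein distance. Convergence of configurations means convergence of their empirical measures. A *JKO sequence* for an energy $F$ and a step $\tau>0$ is a sequence in which $\mu^{n+1}$ minimises $F+W(\mu^n,\cdot)^2/(2\tau)$ over $\mathcal P$. Discrete JKO sequences are defined in the same way on $(K_N,d_N)$.

### 1.2 Previous results

For $M<\infty$ and bounded $\theta$, Di Marino, Portinale and Radici [DPR, Theorems 3.1 and 3.2] proved the following.

* The distances $d_N$ $\Gamma$-converge to $W$. No rate is given, and convergence of the distances is obtained along specially constructed recovery sequences.
* For $p=2$, discrete JKO sequences converge along subsequences in $\mathsf W_q$, $q<2$, if the energies converge continuously in $\mathsf W_q$. Convergence in $\mathsf W_2$ is left open in their Section 2.3.

Caponi, Di Francesco and Radici [CDR] recently proved that, at fixed $N$ and for decreasing potentials, the discrete scheme converges to the follow-the-leader system as $\tau\to0$. For a linear potential, that system converges to the entropy solution as $N\to\infty$ [DR]. The limit $\tau\to0$ of the continuum scheme is listed as under investigation in both [DPR] and [CDR]. For Burgers' equation and a different, two-phase Wasserstein scheme, such a limit is due to Otto [O] and Gigli and Otto [GO].

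Error estimates are known for a grid discretisation with linear mobility [IL]. I know of none for $d_N$ with nonlinear mobility.

### 1.3 New results

Call $x\in K_N$ a *quantile configuration* of $\mu\in\mathcal P$ if $\mu([x_i,x_{i+1}])=h$ for all $i<N$. Every compactly supported $\mu\in\mathcal P$ has one in the convex hull of its support. Every $x\in K_N$ is a quantile configuration of the piecewise constant density used in [DPR],
$$\mathrm{PC}(x)=\sum_{i<N}\frac{h}{x_{i+1}-x_i}\mathbf 1_{[x_i,x_{i+1})}.$$

**Theorem 1.** Let $m$ be any mobility. Let $\beta=1/p$ if $p>3/2$, and let $\beta\in(0,2/3)$ be arbitrary if $p\le 3/2$. There is $C=C(p,\beta,m,\vartheta_\pm)$ such that
$$\boxed{\ |d_N(x,y)-W(\mu,\nu)|\le C\,(1+D)\,N^{-\beta}\ }$$
for all $N\ge1$ and all quantile configurations $x,y$ of $\mu,\nu\in\mathcal P$ whose particles lie in a common interval of length $D$.

For every mobility with bounded $\theta$, the order $(1+D)N^{-1/p}$ cannot be improved, even when $\mu=\mathrm{PC}(x)$ and $\nu=\mathrm{PC}(y)$.

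In particular, the configurations in $[0,D]$ and the measures of $\mathcal P$ supported in $[0,D]$ form metric spaces at Gromov–Hausdorff distance $O(N^{-\beta})$. If only the $r$-th moments of the configurations are bounded, then $D=O(N^{1/r})$ and the error is $O(N^{1/r-\beta})$. Mobilities such as $\rho^\alpha$ and $\sqrt{\rho(1-\rho)}$, excluded in [DPR], are covered.

The next theorem shows that every $\mathsf W_p$-convergent sequence is a recovery sequence. It contains the $\Gamma$-convergence of [DPR] on $\mathcal P$.

**Theorem 2.** Let $\mu,\nu\in\mathcal P$.

(a) For every mobility, if $x^N\to\mu$ and $y^N\to\nu$ in $\mathsf W_p$, then $d_N(x^N,y^N)\to W(\mu,\nu)$.

(b) Let $\theta$ be bounded, and let $x^N\to\mu$ and $y^N\to\nu$ narrowly. Then $\liminf d_N(x^N,y^N)\ge W(\mu,\nu)$. If moreover $x^N\to\mu$ in $\mathsf W_p$ and $d_N(x^N,y^N)\to W(\mu,\nu)$, then $y^N\to\nu$ in $\mathsf W_p$.

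(c) If $\theta$ is unbounded, there are narrowly convergent sequences $x^N\to\mu$ and $y^N\to\nu$ with $d_N(x^N,y^N)\to0$.

**Theorem 3.** Let $p=2$, $M<\infty$, $\tau>0$, and let $\theta$ be bounded. Let $F_N:K_N\to(-\infty,\infty]$ and $F:\mathcal P\to(-\infty,\infty]$, with $F\not\equiv\infty$, satisfy:

* (F1) $F_N(x)\ge-C(1+h\sum_i|x_i|^s)$ for some $s\in(0,2)$ and $C$ independent of $N$.
* (F2) $\liminf F_N(x^N)\ge F(\mu)$ along every subsequence for which $x^N\to\mu$ narrowly with bounded second moments.
* (F3) Every $\mu\in\mathcal P$ is the $\mathsf W_2$-limit of some $x^N$ with $F_N(x^N)\to F(\mu)$.

Let $(x^{N,n})_{n\geq0}$ be discrete JKO sequences with $x^{N,0}\to\mu^0$ in $\mathsf W_2$. Then every subsequence has a further subsequence along which, for all $n\ge1$,
$$x^{N,n}\to\mu^n\ \text{ in }\mathsf W_2,\qquad F_N(x^{N,n})\to F(\mu^n),$$
where $(\mu^n)$ is a JKO sequence for $F$.

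The continuous convergence assumed in [DPR] implies (F2) and (F3). The hypothesis on the initial data is necessary, as $F_N=0$ shows.

**Theorem 4.** Let $p=2$, $M<\infty$, and let $m$ be Lipschitz. Let $(\mu^n)$ be a JKO sequence for $F(\mu)=-\int x\,d\mu$, with $\mu^0\in\mathcal P$ and distribution functions $u^n$. Let $u(t,\cdot)$ be the distribution function of the Kružkov entropy solution of $\partial_t\rho+\partial_xm(\rho)=0$ with datum $\mu^0$. Then
$$\|u^n-u(n\tau,\cdot)\|_\infty\le\|m\|_\infty\,\tau\,(2+\log n)\qquad(n\ge1).$$

Together with [DPR, CDR, DR], and under their hypotheses, this shows that the limits $N\to\infty$ and $\tau\to0$ commute for this equation.

I do not determine the optimal exponent in Theorem 1 for $p\le3/2$, and Theorem 4 concerns only the linear potential.

**Method.** In mass coordinates both actions are convex, and they differ by a shift of size $h$. We smooth a curve at a scale $\varepsilon(t)$ that equals $h$ at the endpoints and grows in between. The shift then costs only $(h/\varepsilon)^2$. The velocity created by varying $\varepsilon$ is given by odd kernels, so its first-order contribution to the action cancels.

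Smoothing convex actions is standard [DNS, GM], and time-dependent smoothing is used for Schrödinger problems in [BM]. The use of the primitive in Theorem 4 follows [GO].

## 2. Mass coordinates

For $s>0$ put
$$g(s)=\theta\Big(\frac1{a+s}\Big)=(a+s)\,m\Big(\frac1{a+s}\Big),\qquad L(s,v)=\frac{|v|^p}{g(s)^{p-1}},$$
and extend $g$ continuously to $0$. The function $g$ is concave, being a perspective of $m$. It is positive on $(0,\infty)$, hence nondecreasing, and
$$g(\lambda s)\ge\lambda g(s)\quad(0\le\lambda\le1),\qquad \frac{s}{g(s)}\le\frac{1+s}{g(1)}.\tag{1}$$
The function $L$ is jointly convex, lower semicontinuous, and nonincreasing in $s$. In Lemmas 5 and 7–9 and in Sections 4.1–4.3, constants depend only on $p,\beta,\vartheta_\pm$ and a lower bound for $g(1)$.

Let $X_\mu$ be the quantile function of $\mu\in\mathcal P$. Define the *reduced coordinates*
$$Y_\mu(z)=X_\mu(z)-az,\qquad \bar x_i=x_i-aih.$$
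Both are nondecreasing. If $x$ is a quantile configuration of $\mu$, the density bound gives
$$\bar x_i\le Y_\mu(z)\le\bar x_{i+1}\qquad\text{for }ih<z<(i+1)h.\tag{2}$$

A *path* is a map $Y\in W^{1,1}(0,\ell;L^1(0,1))$ such that each $Y(t,\cdot)$ is nondecreasing. Write $\dot Y$ for its time derivative and $Y'$ for its almost everywhere derivative in $z$. Its *speed* is $(\int_0^1L(Y',\dot Y)\,dz)^{1/p}$, and its length is the integral of its speed. Let $\mathcal W$ be the resulting length distance.

Truncating a path above or below at a constant level does not increase its speed. Indeed, at almost every point either both derivatives are unchanged or the new time derivative vanishes.

For a particle curve $\xi(t)$ in reduced coordinates, put $s_i(\xi)=(\xi_{i+1}-\xi_i)/h$ and define the speed as
$$\Big(h\sum_{i<N}L(s_i(\xi),\dot\xi_i)+h\,\theta_N^{1-p}|\dot\xi_N|^p\Big)^{1/p}.$$
Let $\mathcal D_N$ be the corresponding length distance.

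All our actions are $p$-homogeneous in the velocity. A curve of length less than $\ell$ can therefore be reparametrised on $[0,\ell]$ with speed at most $1$, and the least action on $[0,1]$ is the $p$-th power of the least length. In particular,
$$\mathcal D_N(\bar x,\bar y)=(1+h)^{1/p}d_N(x,y).\tag{3}$$

**Lemma 5.** For nondecreasing $Y,Z\in L^p(0,1)$ and reduced configurations $\xi,\chi$,
$$\mathcal W(Y,Z)^p\le C\int_0^1L(Z',Z-Y)\,dz,$$
$$\mathcal D_N(\xi,\chi)^p\le Ch\sum_{i<N}L(s_i(\chi),\chi_i-\xi_i)+Ch|\chi_N-\xi_N|^p.\tag{4}$$
Moreover, both distances are at most $C(r^{1/p}+r)$, where $r=\|Y-Z\|_p$ or $r=(h\sum_i|\xi_i-\chi_i|^p)^{1/p}$, respectively.

*Proof.* Along the segment $(1-t)Y+tZ$, the value of $g$ is at least $t\,g(Z')$, by (1). Since $\int_0^1t^{1/p-1}dt=p$, the first estimate follows. The discrete estimate is proved in the same way.

For the last assertion we first open the gaps, as in [LM, CDR]. Apply the first estimate to the pairs $(Y,Y+rz)$ and $(Z,Y+rz)$. This gives
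$$\mathcal W(Y,Z)\le Cr\,g(r)^{1/p-1}\le C(r^{1/p}+r).$$
In the discrete case use the intermediate configuration $\xi_i+rih$. ∎

We record a fact about Eulerian curves $(\rho,j)$ of finite action. Their distribution function $v$ satisfies
$$\partial_xv=\rho,\qquad \partial_tv=-j.\tag{5}$$
Indeed, $\partial_tv+j$ is independent of $x$. As $T\to\infty$, the average of $v$ over $[-2T,-T]$ tends to $0$. The average of $\int|j|\,dt$ over that interval is $O(T^{-1/p})$, by Hölder's inequality and $m(\rho)\le C(1+\rho)$. Hence $\partial_tv+j=0$.

**Lemma 6.** For $\mu,\nu\in\mathcal P$, we have $W(\mu,\nu)=\mathcal W(Y_\mu,Y_\nu)$.

*Proof.* Recall that a nondecreasing $X$ pushes Lebesgue measure on $(0,1)$ to an absolutely continuous measure $\rho\,dx$ exactly when $X'>0$ a.e. In that case $\rho(X)X'=1$ a.e.

Let $Y$ be a path such that $X=Y+az$ has this property at every time. Then $\rho\,dx=X_\#dz$ and $j\,dx=X_\#(\dot X\,dz)$ solve the continuity equation, $\rho\le M$, and
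$$\int_{\mathbb R}\frac{|j|^p}{m(\rho)^{p-1}}\,dx=\int_0^1\frac{|\dot X|^p}{\theta(\rho(X))^{p-1}}\,dz=\int_0^1L(Y',\dot Y)\,dz.\tag{6}$$
Given any path from $Y_\mu$ to $Y_\nu$, replace it by $Y+\lambda z$ and join the endpoints by segments. The new path has the required property, and the length increases by at most $C\lambda^{1/p}$ for $\lambda\le1$. Letting $\lambda\to0$ gives $W\le\mathcal W$.

Conversely, take an Eulerian curve from $\mu$ to $\nu$ with finite action $A$, extended as a stationary curve outside $[0,1]$. Mollify it in $(t,x)$ at scale $\lambda$. Then replace $(\rho,j)$ by $(1-\lambda)(\rho,j)+\lambda(\rho_*,0)$, where $\rho_*<M$ is a fixed Gaussian density.

By convexity, the new curve on $[-\lambda,1+\lambda]$ has action at most $A$, hence length at most $(1+2\lambda)^{1-1/p}A^{1/p}$. It is smooth, with $0<\rho<M$. By (5), its quantile function is smooth and satisfies $\dot X=(j/\rho)(X)$, so (6) holds.

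Truncate $Y=X-az$ at $\pm T$. The result is a path, because Hölder's and Jensen's inequalities bound $\|\dot Y\|_1$ by $g(2T)^{1-1/p}$ times the speed. Its endpoints tend to $Y_\mu,Y_\nu$ in $L^p$ as first $T\to\infty$ and then $\lambda\to0$. Lemma 5 gives $\mathcal W(Y_\mu,Y_\nu)\le A^{1/p}$. ∎

## 3. Three smoothing lemmas

Write $f_\varepsilon(w)=\varepsilon^{-1}f(w/\varepsilon)$. We use three probability kernels:
$$\eta(w)=\tfrac12e^{-|w|},\qquad \zeta(w)=c\,e^{-1/(1-w^2)}\mathbf 1_{|w|<1},\qquad \kappa=h^{-1}\mathbf 1_{[-h,0]}.$$
Thus $\kappa*f(z)$ is the mean of $f$ over $[z,z+h]$. For any nonnegative function or measure $S$,
$$\eta_\varepsilon*S(z_1)\le e^{|z_1-z_2|/\varepsilon}\,\eta_\varepsilon*S(z_2).\tag{7}$$

**Lemma 7 (a shift has quadratic cost).** Let $\varepsilon\ge h$, and let $(k_1,k_2)$ be the kernels $\eta_\varepsilon$ and $\kappa*\eta_\varepsilon$, in either order. For $s,v\in L^1(\mathbb R)$ with $s\ge0$,
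$$\int_{\mathbb R}L(k_2*s,k_1*v)\le\Big(1+C\frac{h^2}{\varepsilon^2}\Big)\int_{\mathbb R}L(s,v).$$

*Proof.* Put $f=k_1/k_2$. Jensen's inequality for the measure $k_2\,dw$ gives
$$L(k_2*s,k_1*v)\le(k_2f^p)*L(s,v).$$
By (7), $|\log f|\le h/\varepsilon\le1$, so $f^p\le1+p(f-1)+Ch^2/\varepsilon^2$. Integrate and use $\int k_2(f-1)=0$. ∎

Put $q=\min(p,2)$.

**Lemma 8 (odd kernels have no first-order cost).** Let $b\in(-\infty,\infty]$, and let $s>0$, $v$, $f_1$, $f_2$ be continuous on $(-\infty,b)$. Put
$$A=\int_{-\infty}^bL(s,v),\qquad B=\int_{-\infty}^bL(s,|f_1|+|f_2|).$$
Then
$$\int_{-\infty}^{b-\varepsilon}L\big(\zeta_\varepsilon*s,\ \zeta_\varepsilon*v+(w\zeta)_\varepsilon*f_1+(\zeta')_\varepsilon*f_2\big)\le E(A,B),$$
where $E(A,B)=A+C(A^{1-q/p}B^{q/p}+B)$.

*Proof.* For $|w|<1$ put $\Xi_w=wf_1+\frac{\zeta'(w)}{\zeta(w)}f_2$. By Jensen's inequality, the integrand at $z$ is at most
$$\int\zeta(w)\,L(s,v+\Xi_w)(z-\varepsilon w)\,dw.$$
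The integral is therefore at most $\int\zeta(w)\int_{-\infty}^bL(s,v+\Xi_w)\,dz\,dw$.

Since $\zeta$ is even and $\Xi_{-w}=-\Xi_w$, we may symmetrise in $w$ and use
$$\tfrac12\big(|v+f|^p+|v-f|^p\big)\le|v|^p+C\big(|v|^{p-q}|f|^q+|f|^p\big).$$
This inequality follows from Taylor's formula when $|f|\le|v|/2$ and is immediate otherwise. Finally, $\int(1+|\zeta'/\zeta|)^p\zeta<\infty$, and Hölder's inequality bounds the mixed term by $CA^{1-q/p}B^{q/p}$. ∎

**Lemma 9.** Let $H\geq1$, and let $Y:\mathbb R\to[0,H]$ be nondecreasing and nonconstant, with distributional derivative $S$. Put $\tilde\eta=(1+|w|)\eta$ and
$$U=\eta_\varepsilon*Y,\qquad Z=\zeta_\varepsilon*U,\qquad Q=\tilde\eta_\varepsilon*S.$$

(a) We have $0<U'\le Q$ and $\partial_\varepsilon Z=-(w\zeta)_\varepsilon*U'+(\zeta')_\varepsilon*Q$.

(b) If $U\le e^2$ on $(-\infty,b)$, then for every $\delta\in(0,1)$,
$$\int_{-\infty}^bL(U',Q)\le C_\delta H^\delta(1+1/\varepsilon)^{p-1}.$$

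(c) If $\varepsilon=h$, then $Z'\le H/h$, and $|Y(z_1)-Z(z)|\le ChZ'(z)$ whenever $|z_1-z|\le2h$.

*Proof.* (a) The inequalities follow from $U'=\eta_\varepsilon*S$. For each of our kernels, $\partial_\varepsilon f_\varepsilon=-\partial_z(wf)_\varepsilon$. Since $\tilde\eta'=-w\eta$, this gives $\partial_\varepsilon U=\varepsilon Q'$. The product rule and $\varepsilon\partial_z\zeta_\varepsilon=(\zeta')_\varepsilon$ give the formula.

(b) Put $\omega=(1+|w|)^p\eta$. Hölder's inequality gives $Q^p\le(U')^{p-1}\,\omega_\varepsilon*S$. By (7), $U'\le U/\varepsilon\le e^2/\varepsilon$ on $(-\infty,b)$. On that interval, (1) therefore yields
$$L(U',Q)\le C(1+1/\varepsilon)^{p-1}\,\omega_\varepsilon*S.$$
For finite $b$, using $Y\le H^\delta Y^{1-\delta}$ and Hölder's inequality again,
$$\int_{-\infty}^b\omega_\varepsilon*S\le\omega_\varepsilon*Y(b)\le H^\delta\Big(\int(1+|w|)^{p/\delta}\eta\Big)^\delta U(b)^{1-\delta}.$$
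The case $b=\infty$ follows by a limit.

(c) The first bound follows from $U'\le U/h$. The kernel $k=\zeta*\eta$ satisfies $e^{-1}\eta\le k\le e\eta$. Hence, by Fubini's theorem,
$$|Y(z_1)-Z(z)|\le\int k_h(w)\,S\big([z-|w|-2h,\,z+|w|+2h]\big)\,dw\le C\int e^{-|z-z_2|/h}\,S(dz_2).$$
The right side is at most $Ch\,k_h*S(z)=ChZ'(z)$. ∎

## 4. Proof of Theorem 1

### 4.1 Normalisation and choice of scale

Translate the particles into $[0,D]$ and divide all reduced coordinates by $1+D$. This divides both distances by $1+D$, provided we replace $g(s)$ by $g((1+D)s)$. The new function is positive and concave, and its value at $1$ is no smaller. These are the only properties of $g$ used below.

We may thus assume that $\bar x,\bar y,Y_\mu,Y_\nu$ take values in $[0,1]$. By Lemma 5, both distances are bounded by a constant. By (3) and Lemma 6, it suffices to prove
$$|\mathcal D_N(\bar x,\bar y)-\mathcal W(Y_\mu,Y_\nu)|\le Ch^\beta.\tag{8}$$

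For $0<\ell\le C$ and $t\in[0,\ell]$, define
$$R(t)=1+h^{-1/p}\min(t,\ell-t),\qquad \varepsilon(t)=hR(t)^{p/3}.$$
Then $h\le\varepsilon\le C$, $\varepsilon(0)=\varepsilon(\ell)=h$, and
$$h^2/\varepsilon^2=R^{-2p/3},\qquad |\dot\varepsilon|^p\varepsilon^{1-p}=(p/3)^pR^{-2p/3}.$$
In both directions of (8) we will apply Lemma 8 with
$$A(t)\le1+Ch^2/\varepsilon^2,\qquad B(t)\le CR^\delta|\dot\varepsilon|^p\varepsilon^{1-p}.\tag{9}$$
These bounds imply $E(A,B)^{1/p}\le1+CR^{-\alpha}$, where $\alpha=2q/3-\delta$. Moreover,
$$\int_0^\ell R^{-\alpha}\,dt=2h^{1/p}\int_1^{1+h^{-1/p}\ell/2}r^{-\alpha}\,dr.$$

If $p>3/2$, fix $\delta$ so small that $\alpha>1$. The right side is then at most $Ch^{1/p}$. If $p\le3/2$, it is at most $Ch^{\alpha/p}=Ch^{2/3-\delta/p}$, and we take $\delta=p(2/3-\beta)$. In both cases (9) implies
$$\int_0^\ell E(A,B)^{1/p}\,dt\le\ell+Ch^\beta.\tag{10}$$
Note also that $h^{1/p}\le h^\beta$.

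### 4.2 From the continuum to particles

Let $\mathcal W(Y_\mu,Y_\nu)<\ell\le\mathcal W(Y_\mu,Y_\nu)+1$. Choose a path $Y$ on $[0,\ell]$ from $Y_\mu$ to $Y_\nu$ with speed at most $1$. After truncation, $0\le Y\le1$. Extend it by $0$ for $z\le0$ and by $1$ for $z\ge1$.

Define $U,Z,Q$ as in Lemma 9, with $\varepsilon=\varepsilon(t)$. Then
$$\dot Z=\zeta_\varepsilon*(\eta_\varepsilon*\dot Y)-\dot\varepsilon\,(w\zeta)_\varepsilon*U'+\dot\varepsilon\,(\zeta')_\varepsilon*Q.$$
Apply Lemma 8 with
$$b=\infty,\quad s=\kappa*U',\quad v=\eta_\varepsilon*\dot Y,\quad f_1=-\dot\varepsilon U',\quad f_2=\dot\varepsilon Q.$$
Since $s\ge\kappa*\eta_\varepsilon*Y'$, Lemma 7 gives the bound on $A$ in (9). By (7), $s\ge U'/e$. Hence (1) and Lemma 9(b), with $H=1$, give the bound on $B$. By (10),
$$\int_0^\ell\Big(\int_{\mathbb R}L(\kappa*Z',\dot Z)\,dz\Big)^{1/p}dt\le\ell+Ch^\beta.\tag{11}$$

For $\sigma\in[0,h)$ define a particle curve by
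$$\xi_i^\sigma(t)=Z(t,\sigma+ih)\quad(i<N),\qquad \xi_N^\sigma(t)=1.$$
It is strictly increasing in $i$, its leader is at rest, and
$$s_i(\xi^\sigma)\ge c_i:=\kappa*Z'(\sigma+ih).$$
The mean over $\sigma$ of the $p$-th power of its speed is therefore at most $\int_0^1L(\kappa*Z',\dot Z)\,dz$. By (11) and Jensen's inequality, some $\xi^\sigma$ has length at most $\ell+Ch^\beta$.

It remains to correct the endpoints. At $t=0$, (2) gives
$$Y(0,ih-h/2)\le\bar x_i\le Y(0,ih+h/2).$$
Lemma 9(c) and (7) imply $|\bar x_i-\xi^\sigma_i(0)|\le Chc_i$ for $i<N$. Also $c_i\le1/h$ and $h\sum_{i<N} c_i\le1$. By (4) and (1),
$$\mathcal D_N(\bar x,\xi^\sigma(0))^p\le Ch\sum_{i<N}h^pc_i(1+c_i)^{p-1}+Ch\le Ch.$$
The same argument applies at $t=\ell$. Letting $\ell$ decrease to $\mathcal W(Y_\mu,Y_\nu)$ gives
$$\mathcal D_N(\bar x,\bar y)\le\mathcal W(Y_\mu,Y_\nu)+Ch^\beta.$$

### 4.3 From particles to the continuum

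Truncating a particle curve from above can increase its action, since it shortens the gap in front of a moving particle. We therefore smooth first and truncate afterwards.

Let $\mathcal D_N(\bar x,\bar y)<\ell\le\mathcal D_N(\bar x,\bar y)+1$. Choose a particle curve $\xi$ on $[0,\ell]$ from $\bar x$ to $\bar y$ with speed at most $1$. Then $|\dot\xi_N|\le\vartheta_+^{1-1/p}h^{-1/p}$, so $\xi_N(t)\le CR(t)$. Fix a constant $C_1\ge2e^3$ such that
$$H(t):=C_1R(t)\ge2\xi_N(t).$$

Define the step function
$$\hat Y(t,z)=\begin{cases}0,&z<0,\\ \max(\xi_i(t),0),&ih\le z<(i+1)h,\quad 0\le i<N,\\ H(t),&z\ge1.\end{cases}$$
Let $Y=\kappa*\hat Y$ be its piecewise linear interpolation, and put $v_0=\mathbf 1_{(0,1)}\,\partial_t\hat Y$.

On the $i$-th cell we have $Y'\ge s_i(\xi)$ when $\xi_i>0$, and $v_0=0$ at almost every time at which $\xi_i\le0$. Consequently, for almost every $t$,
$$\int_{\mathbb R}L(Y',v_0)\,dz\le1.\tag{12}$$

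Define $U,Z,Q$ as in Lemma 9 with $\varepsilon=\varepsilon(t)$, and put $P=\eta_\varepsilon*\kappa*\mathbf 1_{[1,\infty)}$. Then
$$\dot Z=\zeta_\varepsilon*(\eta_\varepsilon*\kappa*v_0)+\dot H\,\zeta_\varepsilon*P-\dot\varepsilon\,(w\zeta)_\varepsilon*U'+\dot\varepsilon\,(\zeta')_\varepsilon*Q.\tag{13}$$

We first locate the region where $Z<1$. We have $U(1-h)\ge HP(1-h)\ge H/(2e)\ge e^2$ and $U(-\infty)=0$. So there is $b=b(t)\le1-h$ with $U(b)=e^2$. By (7),
$$Z(z)\ge U(b-2\varepsilon)\ge1\qquad\text{for }z\ge b-\varepsilon.\tag{14}$$

Next we write the $\dot H$ term with an odd kernel. On $(-\infty,1-h)$, the function $P$ is a multiple of $e^{z/\varepsilon}$, so $P=\varepsilon P'$ there. Hence
$$\zeta_\varepsilon*P=(\zeta')_\varepsilon*P\qquad\text{on }(-\infty,b-\varepsilon).$$
The function $\hat Y-\frac H2\mathbf 1_{[1,\infty)}$ is nondecreasing, so $U'\ge HP'/2$. On $(-\infty,b)$ it follows that
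$$|\dot H|P\le2\varepsilon\frac{|\dot R|}{R}\,U'=\frac6p|\dot\varepsilon|\,U'.$$

We can now apply Lemma 8 to (13), with
$$s=U',\quad v=\eta_\varepsilon*\kappa*v_0,\quad f_1=-\dot\varepsilon U',\quad f_2=\dot\varepsilon Q+\dot HP.$$
Lemma 7 and (12) give the bound on $A$ in (9). Since $|f_1|+|f_2|\le C|\dot\varepsilon|Q$ on $(-\infty,b)$ and $H=C_1R$, Lemma 9(b) gives the bound on $B$. By (14) and (10), the path $\min(Z,1)$, restricted to $0<z<1$, has length at most $\ell+Ch^\beta$.

At $t=0$ we have $\varepsilon=h$ and $H=C_1$. By (2),
$$Y(0,ih)\le Y_\mu(z)\le Y(0,(i+1)h)\qquad\text{for }ih<z<(i+1)h.$$
Lemma 9(c) gives $|Y_\mu-Z|\le ChZ'$ and $Z'\le C_1/h$ at this time. By truncation, Lemma 5 and (1),
$$\mathcal W\big(Y_\mu,\min(Z(0),1)\big)^p\le\mathcal W(Y_\mu,Z(0))^p\le Ch^p\int_0^1Z'(1+Z')^{p-1}\,dz\le Ch.$$
The same holds at $t=\ell$. Thus $\mathcal W(Y_\mu,Y_\nu)\le\mathcal D_N(\bar x,\bar y)+Ch^\beta$, which completes the proof of (8).

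### 4.4 Optimality

Return to the original coordinates, and assume $\theta_0:=\theta(0+)=\sup\theta<\infty$. For $\Lambda\ge1$ put
$$x_0=-2\Lambda,\qquad y_0=-\Lambda,\qquad x_i=y_i=(1+a)ih\quad(i\ge1).$$
Here $D=2\Lambda+1+a$. Let $\mu=\mathrm{PC}(x)$ and $\nu=\mathrm{PC}(y)$. Counting only the cost of particle $0$ gives
$$d_N(x,y)\ge\theta_0^{1/p-1}\Lambda(N+1)^{-1/p}.$$
The segment from $Y_\mu$ to $Y_\nu$ moves only the points $z\in(0,h)$, with velocity $\Lambda(1-z/h)$ and at density at most $h$. For large $N$ this gives
$$W(\mu,\nu)\le\theta(h)^{1/p-1}\Lambda\,\big((p+1)N\big)^{-1/p}.$$
Since $\theta(h)\to\theta_0$, there is $c>0$ with $d_N(x,y)-W(\mu,\nu)\ge c\Lambda N^{-1/p}$ for all large $N$, uniformly in $\Lambda$. This proves Theorem 1. ∎

In this example $x$ is a quantile configuration of both $\mu$ and $\nu$, while
$$W(\mu,\nu)\ge\theta_0^{1/p-1}\|Y_\mu-Y_\nu\|_p\ge c\Lambda N^{-1/p}.$$
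So no other function of two configurations could replace $d_N$ in Theorem 1 with an error of smaller order than $N^{-1/p}$.

## 5. Proofs of Theorems 2 and 3

For $0<\alpha<1/2$, let $\mu^\alpha\in\mathcal P$ be the compactly supported measure with quantile function
$$z\mapsto\frac{X_\mu(\alpha+(1-2\alpha)z)}{1-2\alpha}.$$
As $\alpha\to0$, these functions converge to $X_\mu$ almost everywhere, and their $L^p$ norms converge. Hence $\mu^\alpha\to\mu$ in $\mathsf W_p$. By Lemmas 5 and 6, also $W(\mu^\alpha,\mu)\to0$.

**Proof of Theorem 2(a).** Choose quantile configurations $x^{N,\alpha},y^{N,\alpha}$ of $\mu^\alpha,\nu^\alpha$ in the convex hulls of their supports. They converge in $\mathsf W_p$ to these measures, and Theorem 1 gives
$$d_N(x^{N,\alpha},y^{N,\alpha})\to W(\mu^\alpha,\nu^\alpha).$$
The $\mathsf W_p$ distance between two empirical measures is the normalised $\ell^p$ distance between the ordered configurations. Lemma 5 therefore gives
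$$\limsup_Nd_N(x^N,x^{N,\alpha})\le C(r^{1/p}+r),\qquad r=\mathsf W_p(\mu,\mu^\alpha),$$
and likewise for $y^N$. Apply the triangle inequality and let $\alpha\to0$. ∎

**Proof of Theorem 2(b).** Put $\bar\theta=\max(\sup\theta,\vartheta_+)$, $k=\lfloor\alpha N\rfloor$ and $n=N-2k$. The map
$$\pi:K_N\to K_n,\qquad \pi x=\big(\tfrac Nn\,x_{k+i}\big)_{i=0}^n,$$
preserves the densities of the retained cells. Equip $K_n$ with the constant leader weight $\bar\theta$. Split the action of any curve between the retained particles and the others. This yields
$$d_N(x,y)^p\ge\frac{n+1}{N+1}\Big(\frac nN\Big)^pd_n(\pi x,\pi y)^p+\frac{\bar\theta^{1-p}}{N+1}\sum_{i\notin[k,N-k]}|x_i-y_i|^p.\tag{15}$$

Under narrow convergence, quantile functions converge at the continuity points of the limit, and they are uniformly bounded on compact subsets of $(0,1)$. Hence $\pi x^N\to\mu^\alpha$ and $\pi y^N\to\nu^\alpha$ in $\mathsf W_p$.

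By (a), the first term on the right of (15) tends to $(1-2\alpha)^{p+1}W(\mu^\alpha,\nu^\alpha)^p$. As $\alpha\to0$, this tends to $W(\mu,\nu)^p$, which proves the liminf inequality.

If $d_N(x^N,y^N)\to W(\mu,\nu)$, then (15) also gives
$$\lim_{\alpha\to0}\limsup_N\frac1{N+1}\sum_{i\notin[k,N-k]}|x_i^N-y_i^N|^p=0.$$
If $x^N\to\mu$ in $\mathsf W_p$, the same holds with summand $|x_i^N|^p$, and therefore with summand $|y_i^N|^p$. The quantile functions of $y^N$ thus converge in $L^p_{\rm loc}(0,1)$ and have uniformly small tails. They converge in $L^p(0,1)$. ∎

**Proof of Theorem 2(c).** Start with any sequences converging narrowly to $\mu$ and $\nu$, and fix $N$. Choose $T_0$ to the right of all particles, and then choose $T_1<\dots<T_N$ successively, each very large. Replace both leaders by $T_N$. This does not affect the narrow limits.

Move the particles $N-1,\dots,1$, one at a time, to $T_{N-1},\dots,T_1$. Move particle $0$ to $y_0$. Then move the particles $1,\dots,N-1$ to $y_1,\dots,y_{N-1}$.

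While particle $i$ moves, its gap is at least $T_{i+1}-T_i$, and the distance it travels does not depend on $T_{i+1}$. Since $\theta(0+)=\infty$, we can choose $T_{i+1}$ so that its moves have total length at most $N^{-2}$. The modified configurations are then at distance at most $1/N$. ∎

**Proof of Theorem 3.** By induction and a diagonal argument, it suffices to treat one step. Suppose that $x^N\to\mu$ in $\mathsf W_2$ along a subsequence, and let $y^N$ be the next iterate. For every $\sigma\in\mathcal P$, minimality, (F3) and Theorem 2(a) give
$$\limsup_N\Big(F_N(y^N)+\frac{d_N(x^N,y^N)^2}{2\tau}\Big)\le F(\sigma)+\frac{W(\mu,\sigma)^2}{2\tau}.\tag{16}$$
The right side is finite for some $\sigma$. Since $d_N\ge\bar\theta^{-1/2}\mathsf W_2$, condition (F1) bounds the second moments of $y^N$.

A further subsequence therefore converges narrowly to some $\nu$ with finite second moment. An interval of length $l$ contains at most $NMl+1$ particles, so $\nu\in\mathcal P$. By (F2) and Theorem 2(b),
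$$\liminf F_N(y^N)\ge F(\nu),\qquad \liminf d_N(x^N,y^N)\ge W(\mu,\nu).$$
Together with (16), this shows that $\nu$ is a minimiser. Taking $\sigma=\nu$ in (16) shows that $F_N(y^N)\to F(\nu)$ and $d_N(x^N,y^N)\to W(\mu,\nu)$. The last assertion of Theorem 2(b) now gives $y^N\to\nu$ in $\mathsf W_2$. ∎

## 6. Proof of Theorem 4

For $r\ge0$ define
$$\Phi(r,x)=\max_{0\le\rho\le M}\big(r\,m(\rho)-x\rho\big).$$
This function is Lipschitz, and
$$\Phi(0,x)=M\max(-x,0),\qquad 0\le\partial_r\Phi\le\|m\|_\infty.\tag{17}$$
We use the classical Hopf–Lax formula for the distribution function of the entropy solution:
$$u(t,x)=\sup_y\{u^0(y)-\Phi(t,x-y)\}.\tag{18}$$
For smooth uniformly concave fluxes, see [E, Sections 3.3–3.4], after a change of sign. The maximum defining $\Phi$ may be restricted to $[0,M]$ because the slopes of $u^0$ lie there. The general case follows by uniform approximation of the flux, under which both sides are stable.

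We compare each JKO step with expanding and focusing fans.

**Lemma 10.** Let $y\in\mathbb R$, $r_0,r_1>0$ and $\Delta=|r_1-r_0|$.

(L) Suppose $c<1$, $r_1>r_0$ and $\Delta(1-\frac{\Delta}{2r_1})\ge\tau$. If $u^k\ge c-\Phi(r_0,\cdot-y)$, then $u^{k+1}\ge c-\Phi(r_1,\cdot-y)$.

(U) Suppose $c>0$, $r_1\le r_0$ and $\Delta(1+\frac{\Delta}{2r_1})<\tau$. If $u^k\le c+\Phi(r_0,y-\cdot)$, then $u^{k+1}\le c+\Phi(r_1,y-\cdot)$.

*Proof.* Fix $\delta>0$. Choose a curve $(\rho,j)$ on $[0,\tau]$ from $\mu^k$ to $\mu^{k+1}$ with
$$\int_0^\tau\!\!\int\frac{j^2}{2m(\rho)}\le\frac{W(\mu^k,\mu^{k+1})^2}{2\tau}+\delta,$$
and let $v$ be its distribution function. Let $r(t)$ go from $r_0$ to $r_1$ on $[0,\tau]$, with $r^{3/2}$ affine. Then $\ddot r+\dot r^2/(2r)=0$. Define:

| Case | $\phi$ | $\tilde v$ | $\psi$ | $\gamma$ |
|---|---|---|---|---|
| (L) | $c-\Phi(r(t),x-y)$ | $\max(v,\phi)$ | $\dot r$ | $(x-y)/r$ |
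| (U) | $c+\Phi(r(t),y-x)$ | $\min(v,\phi)$ | $-\dot r$ | $(y-x)/r$ |

In both cases, almost everywhere, $\partial_x\phi$ maximises $m(\rho)-\gamma\rho$ over $[0,M]$, and
$$-\partial_t\phi=\psi\,m(\partial_x\phi),\qquad \dot\psi+\tfrac12\psi^2\,\partial_x\gamma=0.\tag{19}$$

Put $w=\tilde v-v$. By hypothesis $w(0,\cdot)=0$. The function $v$ tends to $0$ and $1$ at $\mp\infty$, uniformly in $t$. Together with (17) and the condition on $c$, this shows that $w$ has compact support. By (5), $w\in W^{1,1}$.

The pair $(\tilde\rho,\tilde j)=(\partial_x\tilde v,-\partial_t\tilde v)$ is thus an admissible curve starting at $\mu^k$. Its final energy equals $F(\mu^{k+1})+\int w(\tau,x)\,dx$.

We always have $\frac{j^2}{2m(\rho)}\ge\psi j-\frac{\psi^2}2m(\rho)$. By (19), equality holds for $(\tilde\rho,\tilde j)$ on $\{w\ne0\}$. On that set also $m(\rho)-m(\tilde\rho)\le\gamma(\rho-\tilde\rho)$. Therefore
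$$\frac{\tilde j^2}{2m(\tilde\rho)}-\frac{j^2}{2m(\rho)}\le-\psi\,\partial_tw-\frac{\psi^2}2\gamma\,\partial_xw.$$
On $\{w=0\}$, both sides vanish almost everywhere. Integrate by parts, and use (19) and the minimality of $\mu^{k+1}$. This gives
$$-\delta\le(1-\psi(\tau))\int w(\tau,x)\,dx.$$
The right side does not depend on $\delta$, so it is nonnegative.

Finally, $\tau\psi(\tau)=\big|\int_{r_0}^{r_1}\sqrt{r/r_1}\,dr\big|$. Compare $\sqrt{r/r_1}$ with $r/r_1$.

* In case (L), $\tau\psi(\tau)>\Delta(1-\frac\Delta{2r_1})\ge\tau$, and $w\ge0$.
* In case (U), $\tau\psi(\tau)\le\Delta(1+\frac\Delta{2r_1})<\tau$, and $w\le0$.

In either case $w(\tau,\cdot)=0$, which is the assertion. ∎

We now iterate the lemma. Let $\lambda_k=\sum_{i=1}^k1/i$, with $\lambda_0=0$.

*Lower bound.* Put $r_k=\tau(k+1+\lambda_k)$. The step from $r_{k-1}$ to $r_k$ has $\Delta=\tau(1+1/k)$ and $\Delta/r_k\le1/k$. It satisfies the condition in (L), because $(1+\frac1k)(1-\frac1{2k})\ge1$.

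For any $y$ and any $c<u^0(y)$, the density bound and (17) give $u^0\ge c-\Phi(r_0,\cdot-y)$. Apply (L) $n$ times and let $c\uparrow u^0(y)$. We obtain
$$u^n(x)\ge u^0(y)-\Phi(n\tau,x-y)-\|m\|_\infty\tau(1+\lambda_n).$$
By (18), $u^n\ge u(n\tau,\cdot)-\|m\|_\infty\tau(1+\lambda_n)$.

*Upper bound.* Put $\tilde r_k=\tau(k+1-\lambda_k)$, so that $\tilde r_k\ge\tau(k+1)/2$. The step from $\tilde r_k$ to $\tilde r_{k-1}$ has $\Delta=\tau(1-1/k)$ and $\Delta/(2\tilde r_{k-1})\le1/k$. It satisfies the condition in (U).

Fix $y$ and $c>u(n\tau,y)+\|m\|_\infty\tau(\lambda_n-1)$. In particular $c>0$. By (18) and (17),
$$u^0(x)\le u(n\tau,y)+\Phi(n\tau,y-x)\le c+\Phi(\tilde r_n,y-x).$$
Applying (U) $n$ times gives $u^n(y)\le c+\Phi(\tau,0)=c+\|m\|_\infty\tau$. Hence $u^n\le u(n\tau,\cdot)+\|m\|_\infty\tau\lambda_n$.

Since $\lambda_n\le1+\log n$, Theorem 4 follows. ∎
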